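\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{\bf An elementary proof of non-embeddability into spheres for a family of compact real algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The unit sphere $\mathbb{S}^{2N-1}\subset\C^N$ is the simplest strongly pseudoconvex hypersurface, and one would like to know which other hypersurfaces can be realized inside it when $N$ is large. Throughout, a holomorphic map from an open piece of a real hypersurface $M\subset\C^n$ into $\mathbb{S}^{2N-1}$ means a holomorphic map $F:U\to\C^N$, defined on a connected open set $U\subset\C^n$ that meets $M$, such that $\|F\|=1$ on $M\cap U$.

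Forstneri\v{c} \cite{For1} and Faran \cite{Fa} proved that real analyticity and strong pseudoconvexity do not suffice for embeddability, and Zaitsev \cite{Zat} wrote down explicit examples. Real algebraic examples were found by Huang and Zaitsev \cite{HZ} and by Ebenfelt and Son \cite{ES}. These are either non-compact or have a weakly pseudoconvex point. To treat the compact, strongly pseudoconvex, algebraic case, Huang, Li and Xiao \cite{HLX} introduced the hypersurfaces
\begin{equation}\label{M}
M_\e=\{(z,w)\in\C^2:\ \varepsilon_0(|z|^8+c\,\mathrm{Re}\,|z|^2z^6)+|w|^2+|z|^{10}+\e|z|^2=1\},
\end{equation}
modelled on the example of Kohn and Nirenberg \cite{KN}. The constants $2<c<\frac{16}{7}$ and $\varepsilon_0>0$ are fixed, with $\varepsilon_0$ so small that $M_\e$ is smooth for $0\le\e<1$. The main theorem of \cite{HLX} provides, for each $N$, a number $\e(N)\in(0,1)$ such that for $0<\e<\e(N)$ every holomorphic map from an open piece of $M_\e$ into $\mathbb{S}^{2N-1}$ is constant. Huang and Xiao \cite[Section 6]{HX} later removed the dependence on $N$.

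This note gives a short, self-contained proof of both results, in the following form.

\begin{theorem}\label{main}
Put $\e_*=\frac{27}{256}(c-1)^4\varepsilon_0^4$ and let $0\le\e<\min\{1,\e_*\}$. Then, for every positive integer $N$, every holomorphic map from an open piece of $M_\e$ into $\mathbb{S}^{2N-1}$ is constant.
\end{theorem}

In particular, the theorem of \cite{HLX} holds with $\e(N)=\min\{\frac12,\e_*\}$.

The main difficulty is to show that the local map $F$ is rational. In \cite{HLX} this is deduced from Huang's algebraicity theorem \cite{Hu} by a monodromy argument, which involves the fundamental group of the complement of the branch locus and a continuation result from \cite{HZ}. The proof there goes on to use Chiappari's extension theorem, uniform bounds for degrees and coefficients, a limit as $\e\to0$, and the non-embeddability theorem of \cite{HZ} for $M_0$. The proof in \cite{HX} concludes by means of Segre geometry instead, but it takes rationality from \cite{HLX}. One could also globalize $F$ by the analytic continuation theorems of Pinchuk and of Shafikov and Verma (see \cite{SV}), which moves the difficulty into those theorems.

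None of these results is used below. We observe that the Segre varieties of $M_\e$ through a general point form a one-parameter family which contains a horizontal line and which degenerates to a line through the origin. Cramer's rule and a Wronskian identity show that $F$ is rational of bounded degree on all members of this family, and hence on both lines. Thus $F$ is separately rational in the birational coordinates $(z/w,\,w)$, and so it is rational. No multi-valued map appears.

This degeneration to two pencils of lines is the new ingredient. The other ideas have earlier sources. Studying a map through its restrictions to Segre varieties goes back to Webster \cite{We} and, for maps between spheres of different dimensions, to Forstneri\v{c} \cite{For2}. Lemma \ref{segre} is a version, without degree estimate, of \cite[Lemma 2.5]{HLX}. The passage from separate to joint rationality is a classical theorem of Hurwitz (see \cite[Chapter IX]{BM}), and we include the few lines needed. The last step follows the strategy of \cite{HX}. It rests on the fact, also used in \cite{HZ} and \cite{HLX}, that the Segre variety of a point of the sphere meets the sphere in that point only.

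\section{Proof of Theorem \ref{main}}

We begin with notation. For $u,v\in\C^N$ put $u\cdot v=\sum u_jv_j$, and for a holomorphic map $g$ put $\bar g(\zeta)=\ov{g(\bar\zeta)}$. The polynomial
\[
B(z,\xi)=1-\e z\xi-\varepsilon_0z^4\xi^4-z^5\xi^5-\frac{c\,\varepsilon_0}{2}\,(z^7\xi+z\xi^7)
\]
is symmetric and has real coefficients, and $M_\e=\{|w|^2=B(z,\bar z)\}$. The Segre variety of $p=(a,b)$ is
\[
Q_p=\{(z,w):\ w\bar b=B(z,\bar a)\}.
\]
The leading term of $B$ as a polynomial in $\xi$ is $-\frac12c\,\varepsilon_0z\xi^7$. We therefore have
\begin{equation}\label{ends}
B(z,0)=1,\qquad \lim_{\xi\to\infty}\frac{B(z,\xi)}{B(a,\xi)}=\frac za\quad(a\ne0),
\end{equation}
where the limit is locally uniform in $z$.

Let $F:U\to\C^N$ be a holomorphic map from an open piece of $M_\e$ into $\mathbb{S}^{2N-1}$. The coordinate axes contain no open piece of $M_\e$. By the identity theorem we may thus shrink $U$ to a bidisc, still meeting $M_\e$, on which $zw\neq0$.

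We shall use the following standard uniqueness principle twice.
\begin{quote}
$(*)$ Let $(a,b)\in M_\e\cap U$ and let $H(z,w,\xi)$ be a holomorphic germ at $(a,b,\bar a)$. If $H(z,w,\bar z)=0$ for all $(z,w)\in M_\e$ near $(a,b)$, then $H\equiv0$.
\end{quote}
Indeed, for fixed $z$ near $a$, the function $H(z,\cdot,\bar z)$ vanishes on a circular arc, hence for all $w$ near $b$. For fixed $w$, a power series in $z-a$ and $\bar z-\bar a$ that vanishes identically has zero coefficients.

Since $\bar w=B(z,\bar z)/w$ on $M_\e\cap U$, principle $(*)$ gives
\begin{equation}\label{polar}
F(z,w)\cdot\bar F\Big(\xi,\frac{B(z,\xi)}{w}\Big)=1
\end{equation}
near $(a,b,\bar a)$, for every $(a,b)\in M_\e\cap U$.

Next let
\[
\Omega=\{(p,\xi)\in U\times\C:\ p=(a,b),\ B(a,\xi)\ne0\}.
\]
This set is connected, being the complement of a proper analytic subset of $U\times\C$. For $(p,\xi)\in\Omega$, let $C_{p,\xi}$ be the curve $w=bB(z,\xi)/B(a,\xi)$. It is a Segre variety passing through $p$, and $C_{p,\bar a}=Q_p$ when $p\in M_\e$. The restriction of $F$ to this curve is the germ at $z=a$ given by
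\[
F_{p,\xi}(z)=F\Big(z,\ b\,\frac{B(z,\xi)}{B(a,\xi)}\Big).
\]
By the chain rule, each derivative $F_{p,\xi}^{(k)}(a)$ is a polynomial in the derivatives of $F$ at $p$ and the quantities $b\,\partial_z^jB(a,\xi)/B(a,\xi)$. Hence it is holomorphic on $\Omega$, and it is rational in $\xi$ when $p$ is fixed.

\begin{lemma}\label{segre}
For every $p=(a,b)\in M_\e\cap U$, the germ $g=F_{p,\bar a}$ is rational.
\end{lemma}

\begin{proof}
We have $g(z)=F(z,B(z,\bar a)/\bar b)$, so $\bar g(\xi)=\bar F(\xi,B(a,\xi)/b)$. Substituting $w=bB(z,\xi)/B(a,\xi)$ in (\ref{polar}) gives $F_{p,\xi}(z)\cdot\bar g(\xi)=1$ for $(z,\xi)$ near $(a,\bar a)$. Put $v_k(\xi)=F^{(k)}_{p,\xi}(a)$, a rational function of $\xi$ with $v_k(\bar a)=g^{(k)}(a)$. Differentiation in $z$ yields
\begin{equation}\label{orth}
v_k(\xi)\cdot\bar g(\xi)=0\qquad(k\ge1).
\end{equation}

We may assume that $g$ is not constant. Among the vectors $g^{(k)}(a)$ with $k\ge1$, choose a basis $e_i=g^{(k_i)}(a)$, $1\le i\le m$, of their span. By Taylor's formula, $\bar g(\xi)=\ov{g(a)}+\sum_jh_j(\xi)\,\bar e_j$ with scalar germs $h_j$. Now (\ref{orth}) gives
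\[
\sum_{j=1}^m\big(v_{k_i}(\xi)\cdot\bar e_j\big)\,h_j(\xi)=-\,v_{k_i}(\xi)\cdot\ov{g(a)}\qquad(1\le i\le m).
\]
The coefficients and right-hand sides of this system are rational in $\xi$. At $\xi=\bar a$ its matrix is the Gram matrix $(e_i\cdot\bar e_j)$, which is invertible. By Cramer's rule the $h_j$ are rational, and so is $g$.
\end{proof}

Say that a holomorphic germ $\varphi(z)$ has \emph{degree at most $d$} if it is a quotient of two polynomials of degree at most $d$. Equivalently, the germs
\[
1,\ z,\ \dots,\ z^d,\ \varphi,\ z\varphi,\ \dots,\ z^d\varphi
\]
are linearly dependent over $\C$. Write $W_d[\varphi]$ for their Wronskian. Finitely many holomorphic germs in one variable are linearly dependent if and only if their Wronskian vanishes identically. So $\varphi$ has degree at most $d$ if and only if $W_d[\varphi]\equiv0$. In particular, this property passes to uniform limits on a disc.

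\begin{lemma}\label{all}
For each component $f$ of $F$ there is an integer $d$ such that $f_{p,\xi}$ has degree at most $d$ for all $(p,\xi)\in\Omega$.
\end{lemma}

\begin{proof}
The functions $H_d(p,\xi)=W_d[f_{p,\xi}](a)$, where $p=(a,b)$, are holomorphic on $\Omega$. By Lemma \ref{segre}, the relatively closed sets
\[
\{p\in M_\e\cap U:\ H_d(p,\bar a)=0\},\qquad d=1,2,\dots,
\]
cover $M_\e\cap U$. By Baire's theorem, one of them has an interior point in $M_\e$. For this $d$, principle $(*)$ and the connectedness of $\Omega$ give $H_d\equiv0$.

Now let $(p,\xi)\in\Omega$. If $p'=(a',b')\in C_{p,\xi}$ is near $p$, then $C_{p',\xi}=C_{p,\xi}$, and so $W_d[f_{p,\xi}](a')=H_d(p',\xi)=0$. Thus $W_d[f_{p,\xi}]\equiv0$.
\end{proof}

\begin{proposition}\label{rational}
The map $F$ is rational.
\end{proposition}

\begin{proof}
Let $f$ and $d$ be as in Lemma \ref{all}, and let $p=(a,b)\in U$. By (\ref{ends}), we have $f_{p,0}(z)=f(z,b)$, while $f_{p,\xi}(z)\to f(z,bz/a)$ uniformly on a small disc about $a$ as $\xi\to\infty$. Hence both $f(z,b)$ and $f(z,bz/a)$ have degree at most $d$ in $z$. Put $x=z/w$ and $y=w$. It follows that $\varphi(x,y)=f(xy,y)$, considered on a small bidisc $\Delta\times\Delta'$, has degree at most $d$ in each variable when the other is fixed.

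Since $\varphi$ is rational in $y$, each $x\in\Delta$ defines a vector
\[
r_x=\big(1,x,\dots,x^d,\ \varphi(x,y),\,x\varphi(x,y),\dots,x^d\varphi(x,y)\big)\in\C(y)^{2d+2}.
\]
Since $\varphi$ has degree at most $d$ in $x$, the values of all the $r_x$ at any given $y\in\Delta'$ lie in a proper subspace of $\C^{2d+2}$. So any $2d+2$ of the $r_x$ have determinant zero in $\C(y)$, and some nonzero linear form over $\C(y)$ annihilates every $r_x$. Clearing denominators, we obtain $A_0,A_1\in\C[x,y]$, not both zero, with $A_0+A_1\varphi=0$. Then $A_1\not\equiv0$, and $f(z,w)=\varphi(z/w,w)$ is rational.
\end{proof}

\begin{remark}
It is pointed out in \cite{HLX}, after Lemma 2.5, that rationality along Segre varieties does not imply rationality in general. The example given there is $\sqrt w$ on $|w|^2=(1+|z|^2)^2$. For that hypersurface the limit in (\ref{ends}) is $(z/a)^2$, and the resulting coordinates $(z^2/w,\,w)$ are not birational. For $M_\e$, the Kohn--Nirenberg term $z\xi^7$ makes the limit linear in $z$.
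\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We first check that the set $\Gamma=\{z\in\C:\ B(z,\bar z)=1\}$ is infinite. For $z=re^{i\theta}$,
\[
1-B(z,\bar z)=r^2\big(\e+\varepsilon_0(1+c\cos6\theta)\,r^6+r^8\big).
\]
When $r^2=\frac34(c-1)\varepsilon_0$, the second factor is positive at $\theta=0$ and equals $\e-\e_*<0$ at $\theta=\pi/6$. Hence $\Gamma$ meets every circle $|z|=r$ with $r$ near this value.

By Proposition \ref{rational}, we may write $F=P/R$, where $P=(P_1,\dots,P_N)$ and the polynomials $P_1,\dots,P_N,R$ have no common factor. Multiplying (\ref{polar}) by $R(z,w)\bar R(\xi,B(z,\xi)/w)$ gives an identity between polynomials in $z,\xi,w,1/w$, which must hold for all $z,\xi$ and all $w\ne0$. In other words,
\begin{equation}\label{global}
P(q)\cdot\ov{P(p)}=R(q)\ov{R(p)}\qquad\text{for all } p\in\C^2,\ q\in Q_p\setminus\{w=0\}.
\end{equation}

Take $z\in\Gamma$ and $|w|=1$, and put $p=(0,w)$ and $q=(z,w)$. Then $p\in Q_p$, $q\in Q_q$ and $q\in Q_p$. Applying (\ref{global}) to these three pairs, we find
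\[
\|R(p)P(q)-R(q)P(p)\|^2=(1-2+1)\,|R(p)R(q)|^2=0.
\]
A polynomial in two variables that vanishes on a product of two infinite sets is zero. Therefore
\[
R(0,w)P(z,w)=R(z,w)P(0,w)\qquad\text{on }\C^2.
\]
Here $R(0,w)\not\equiv0$. Otherwise (\ref{global}) would give $P(0,w)=0$ for $|w|=1$, and $z$ would divide $P_1,\dots,P_N$ and $R$. Thus $F(z,w)=G(w)$, where $G(w)=P(0,w)/R(0,w)$.

Finally, $M_\e\cap U$ contains the points $(z,\sqrt{B(z,\bar z)}\,e^{it})$ with $z$ in some disc and $t$ in some interval, and $B(z,\bar z)$ is not constant on that disc. So $\|G\|^2=1$ on a nonempty open subset of $\C$. Applying $\partial^2/\partial w\,\partial\bar w$ gives $\|G'\|^2=0$ there. Hence $F$ is constant.
\end{proof}

\begin{remark}
The proof does not use compactness or pseudoconvexity. Let $B$ be any symmetric polynomial with real coefficients that satisfies (\ref{ends}). Then every holomorphic map from an open piece of $\{|w|^2=B(z,\bar z),\ w\neq0\}$ into a sphere is rational. If moreover $B(z,\bar z)=1$ has infinitely many solutions, every such map is constant.
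\end{remark}

\end{document}
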